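\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\title{\vspace*{-2cm}Fast Algorithms for Locating Random Errors and List-Decoding
Reed-Solomon Codes under Semi-Adversarial Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\softO}[1]{\widetilde{\mathcal{O}}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Agr}{\operatorname{Agr}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\hyp}[1]{$\mathbf{H_{#1}}$}
\renewcommand{\le}{\leqslant}
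\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{pbm}{Problem}
\newtheorem{algo}{Algorithm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle
\vspace*{-1cm}

\begin{abstract}
In the semi-adversarial model, some symbols of a codeword are overwritten by
an adversary and others by random values, and the decoder is told neither set
of positions. The best one can hope for is that a random error costs no more
than an erasure. We prove that this can be achieved in quasi-linear time, up
to an arbitrarily small fraction of the length, for every Reed-Solomon code
over every finite field. For length $n$, dimension $k$ and $e_1$ random
symbols, we find with high probability all codewords with agreement at least
$\sqrt{k(n-e_1)}+\eps n$. This is the Johnson bound of the code punctured at
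the unknown random positions, and in general it cannot be improved. We also
decode uniquely from $e_0$ adversarial and $e_1$ random errors when
$2e_0+e_1\le n-k-\eps n$. Both results come from an algorithm that discards
the random positions before any codeword is known, by solving a bounded
number of simultaneous polynomial approximation problems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problems.}
We study the decoding of Reed-Solomon codes when worst-case errors and random
errors occur in the same word. Throughout, $\K$ is a field, $n$ is the
\emph{length}, $k\in\{1,\ldots,n\}$ is the \emph{dimension}, and
$x_1,\ldots,x_n\in\K$ are pairwise distinct. For a received word
$y=(y_1,\ldots,y_n)\in\K^n$ and a polynomial $P\in\K[X]$, we write
\[ \Agr(P)=\{i \mid P(x_i)=y_i\}. \]

Our noise model is the \emph{semi-adversarial} model of Brakensiek, Chen,
Dhar, and Zhang~\cite{BCDZ25}, except that the random symbols need not be
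uniform. There is a set $E\subseteq\{1,\ldots,n\}$ of \emph{random
positions}, with $|E|\le n-k$, and a real number $\eta>0$ such that
\begin{itemize}
\item[] \hyp{1}: the set $E$ and the symbols $y_i$ for $i\notin E$ are
arbitrary, but fixed in advance;
\item[] \hyp{2}: the symbols $y_i$ for $i\in E$ are independent, and
$\Pr[y_i=z]\le\eta$ for all $z\in\K$.
\end{itemize}
Uniform symbols in $\F_q$ correspond to $\eta=1/q$. The decoder knows neither
$E$, nor its size, nor the distributions in \hyp{2}.

A decoder that knew $E$ would erase these positions and run the
Guruswami-Sudan algorithm~\cite{Sud97,GS99} on the others, reaching agreement
$\sqrt{k(n-|E|)}$. Without $E$, the same algorithm needs agreement
$\sqrt{kn}$. Our first problem asks to close this gap, up to a fixed
\emph{tolerance} $\eps\in(0,1]$.

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{pbm} \textsc{SemiAdversarialListDecoding}
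\label{pbm:decode}

\medskip\noindent
\emph{Input:} $n$, $k$, and the points $\{(x_i,y_i)\}_{1\le i\le n}$.

\medskip\noindent
\emph{Output:} a list containing every $P\in\K[X]$ such that
\begin{enumerate}[(i)]
\item $\deg(P)<k$,
\item $|\Agr(P)|\ge\sqrt{k(n-|E|)}+\eps n$.
\end{enumerate}
\end{pbm}
\end{minipage}}
\end{center}

We solve it by deciding first which positions to erase. One cannot expect to
recover $E$ itself, since the adversary may imitate the random symbols. It is
enough to keep a set of positions that nearly avoids $E$ and loses little of
the agreement of any close codeword.

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{pbm} \textsc{RandomErrorLocation}
\label{pbm:locate}

\medskip\noindent
\emph{Input:} $n$, $k$, and the points $\{(x_i,y_i)\}_{1\le i\le n}$.

\medskip\noindent
\emph{Output:} a set $\Sigma\subseteq\{1,\ldots,n\}$ such that
\begin{enumerate}[(a)]
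\item every $P\in\K[X]$ with $\deg(P)<k$ and $|\Agr(P)|\ge k+\eps n$
satisfies $|\Agr(P)\setminus\Sigma|\le\eps n$,
\item $|\Sigma\cap E|\le\eps n$.
\end{enumerate}
\end{pbm}
\end{minipage}}
\end{center}

Condition~(a) concerns all codewords up to the list-decoding capacity. In
small characteristic their number can be superpolynomial~\cite{AGG26}, so an
efficient algorithm has to find $\Sigma$ without listing them.

\paragraph{Main complexity results and applications.}
The constants in $\OO(\cdot)$ may depend on $\eps$ and on nothing else, and
$\softO{\cdot}$ also hides powers of $\log(n)$. No hypothesis is made on the
characteristic, the rate, or the evaluation points.

\begin{thm}
\label{thm:decode}
For every $\eps\in(0,1]$ there are constants $c,\delta>0$ and an algorithm
with the following properties. Over $\K=\F_q$, it returns a list of $\OO(1)$
polynomials using an expected number of $\softO{n\log(q)}$ operations in
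$\K$. Under \hyp{1} and \hyp{2}, this list solves Problem~\ref{pbm:decode}
with probability at least
\[ 1-(c\eta)^{\lfloor\delta n\rfloor}. \]
\end{thm}

The probability is over the noise. For uniform symbols and large $n$, the
failure probability is $q^{-\Omega(n)}$, because $q\ge n$. The threshold
in~(ii) is optimal in general: if $+\eps n$ is replaced by $-\eps n$, the
output can have superpolynomial size (Appendix~\ref{app:thresholds}).

Theorem~\ref{thm:decode} follows from our solution to
Problem~\ref{pbm:locate}, which is the main technical result.

\begin{thm}
\label{thm:locate}
For every $\eps\in(0,1]$ there are constants $c,\delta>0$ and a deterministic
algorithm that, over any field $\K$, computes a set $\Sigma$ using
$\softO{n}$ operations in $\K$. This set satisfies condition~\emph{(a)} of
Problem~\ref{pbm:locate} for every input. Under \hyp{1} and \hyp{2}, it
satisfies condition~\emph{(b)} with probability at least
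$1-(c\eta)^{\lfloor\delta n\rfloor}$.
\end{thm}

Any worst-case decoder can then be run on $\Sigma$. In
Section~\ref{sec:applications} we deduce that $e_0$ adversarial errors and
$e_1$ random errors can be corrected in quasi-linear time as soon as
\[ 2e_0+e_1\le n-k-\eps n. \]
Apart from the term $\eps n$, this is the classical condition for $e_0$
errors and $e_1$ erasures, and it is necessary.

These results are asymptotic. Our proof gives a running time factor and a
value of $1/\delta$ that are doubly exponential in $\eps^{-3}$, and a triply
exponential $c$. We also need the adversary not to see the random symbols;
Appendix~\ref{app:H1} shows that Theorem~\ref{thm:locate} fails otherwise.

\paragraph{Comparison with previous work.}
Table~\ref{table:prev} lists the guarantees that we know of when both kinds
of errors are present.

\begin{table}[ht]
\centering
\caption{Decoding with $e_0$ adversarial and $e_1=|E|$ random errors}
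\label{table:prev}\medskip
\small
\begin{tabular}{||l|l|l|l||}
\hline
\multicolumn{4}{||c||}{Unique decoding (errors corrected)}\\
\hline\hline
Classical, see \cite{Gao03} & all codes & $2e_0+2e_1\le n-k$ & quasi-linear\\
Brakensiek et al.~\cite{BCDZ25} & $x_i$ in a subfield & $2e_0+e_1\le n-k$ and & quasi-linear\\
 & of index $s$ & $e_0+e_1\le\frac{s}{s+1}(n-k)$ & \\
\emph{This paper} & all codes & $2e_0+e_1\le n-k-\eps n$ & quasi-linear\\
\hline\hline
\multicolumn{4}{||c||}{List-decoding (agreement needed)}\\
\hline\hline
Guruswami-Sudan~\cite{GS99,Ale05,CJNSV15} & all codes & $\sqrt{kn}+\eps n$ & quasi-linear\\
Hidden derivatives~\cite{BCPZZ26,Jer26,HKS26} & $\operatorname{char}(\K)>k$ & $k+\eps n$ & polynomial\\
\emph{This paper} & all codes & $\sqrt{k(n-e_1)}+\eps n$ & quasi-linear\\
\hline
\end{tabular}
\end{table}

The closest work is~\cite{BCDZ25}. It extends the decoder of Bleichenbacher,
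Kiayias, and Yung~\cite{BKY03} from random to semi-adversarial errors, and
also treats folded and multiplicity codes. The gain comes from interleaving,
folding, or multiplicities: for an ordinary Reed-Solomon code ($s=1$), the
radius is half the minimum distance. Coppersmith and Sudan~\cite{CS03} locate
random errors by linear algebra before decoding, as we do, again for
interleaved codes. Power decoding applies to ordinary codes, but it does not
go beyond agreement $\sqrt{kn}$~\cite{Ros18}.

In large characteristic, Brakensiek, Chen, Putterman, Zhang, and
Zheng~\cite{BCPZZ26} recently achieved worst-case list-decoding up to
capacity; see also~\cite{Jer26,HKS26}. They interpolate a differential
equation satisfied by all close codewords, and then solve it. Where it
applies, this method needs less agreement than ours, and it solves
Problem~\ref{pbm:decode} in polynomial time with an exponent that depends on
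$\eps$. Alrabiah, Goyal, and Guruswami~\cite{AGG26} showed that lists below
capacity can have arbitrarily large polynomial size over prime fields, and
superpolynomial size in small characteristic. Hence
Theorem~\ref{thm:decode} cannot come from a better worst-case list-decoder.
To our knowledge, no polynomial-time solution to Problem~\ref{pbm:decode} was
known in small characteristic, and no quasi-linear one in any characteristic.

Our starting point is the idea of Chowdhury, Jeannerod, Neiger, Schost, and
Villard~\cite{CJNSV15}: a multivariate interpolation problem with
multiplicities is a system of simultaneous congruences over $\K[X]$, whose
dimensions do not grow with the number of points. They use this to speed up
interpolation. We use it for speed too, but mainly for \emph{stability}. The
solutions form a module of bounded rank, so the degrees of a reduced basis
leave a gap of size $\Omega(n)$. The span of the solutions below this gap
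does not depend on any small set of symbols, and can therefore serve to test
these very symbols. Such a span is a step of the Harder-Narasimhan
filtration, whose canonical nature is exploited in diophantine approximation
by Faltings and W\"ustholz~\cite{FW94}.

The use of Hasse derivatives of the message as interpolation variables, the
weighting of these variables by their order, and the backward Taylor relation
in~\eqref{eq:N2} are from~\cite{BCPZZ26}. Similar weighted counts occur for
jet differentials in complex geometry~\cite{Dem11}. What we add is
interpolation \emph{modulo an arbitrary space of equations found earlier},
with two local conditions of which one is always cheap enough
(Lemma~\ref{lem:choice}). No differential equation is ever solved, which is
why the characteristic plays no role.

\paragraph{Outline of the paper.}
Section~\ref{sec:red} derives Theorem~\ref{thm:decode} from
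Theorem~\ref{thm:locate}, and Section~\ref{sec:solution} proves the latter.
There, we treat stability in Section~\ref{subsec:stable}, the two local
conditions in Section~\ref{subsec:local}, and the choice between them in
Section~\ref{subsec:choice}; the algorithm is in Section~\ref{subsec:algo}.
Section~\ref{sec:applications}, which uses only the statements of the two
theorems, gives applications.

\section{Reducing Problem~\ref{pbm:decode} to Problem~\ref{pbm:locate}}
\label{sec:red}

The reduction erases the positions outside $\Sigma$ and applies the
Guruswami-Sudan algorithm. The next lemma is standard. We recall its proof to
check that the parameters are bounded uniformly in $k$ and $|\Sigma|$.

\begin{lem}
\label{lem:gs}
Let $\K=\F_q$, let $\gamma\in(0,1]$ be fixed, and let
$\Sigma\subseteq\{1,\ldots,n\}$. Using an expected number of
$\softO{n\log(q)}$ operations, one can compute a list of $\OO(1)$ polynomials
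containing every $P$ with $\deg(P)<k$ and
$|\Agr(P)\cap\Sigma|\ge\sqrt{k|\Sigma|}+\gamma n$.
\end{lem}
\begin{proof}
Let $a=\sqrt{k|\Sigma|}+\gamma n$, $m=\lceil2/\gamma\rceil$, and
$\ell=\lfloor m|\Sigma|/a\rfloor\le m/\gamma$. Since $\sqrt{k|\Sigma|}\le n$,
the ratio $\rho=k|\Sigma|/a^2$ satisfies $\rho\le1/(1+\gamma)\le1-1/m$. The
number of monomials $X^iY^j$ with $j\le\ell$ and $i+jk<ma$ is at least
\[
(\ell+1)\Big(ma-\frac{k\ell}{2}\Big)
>\frac{m|\Sigma|}{a}\cdot ma\Big(1-\frac\rho2\Big)
\ge\frac{m(m+1)}{2}\,|\Sigma|.
\]
Thus some nonzero combination $Q(X,Y)$ of them vanishes with multiplicity $m$
at $(x_i,y_i)$ for all $i\in\Sigma$. For $P$ as in the statement, $Q(X,P)$
has degree less than $ma$ and at least $ma$ roots counted with multiplicity,
so it is zero.

Algorithm~1 of~\cite{CJNSV15} turns the search for $Q$ into $\OO(1)$
congruences in $\OO(1)$ unknowns, which Proposition~\ref{prop:basis} below
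solves. Both steps take $\softO{n}$ operations. The at most $\ell$ roots of
$Q$ of degree less than $k$ are then found with $\softO{n}$ operations and
$\OO(n)$ root computations for univariate polynomials of degree at most
$\ell$~\cite{Ale05,NRS17}. Each of the latter takes an expected number of
$\OO(\log(q))$ operations~\cite[Ch.~14]{GG13}.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{algo} \textbf{Reducing Problem~\ref{pbm:decode} to Problem~\ref{pbm:locate}.}
\label{algo:reduction}

\medskip\noindent
\emph{Input:} $n$, $k$, and the points $\{(x_i,y_i)\}_{1\le i\le n}$.

\noindent
\emph{Output:} a list of $\OO(1)$ polynomials.
\begin{enumerate}[{\bf 1.}]
\item Compute $\Sigma$ for Problem~\ref{pbm:locate} with tolerance $\gamma=\eps/3$.
\item Return the list given by Lemma~\ref{lem:gs} for $\Sigma$ and $\gamma$.
\end{enumerate}
\end{algo}
\end{minipage}}
\end{center}

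\begin{prop}
\label{prop:reduction}
If the set $\Sigma$ of Step~\textbf{1} solves Problem~\ref{pbm:locate} with
tolerance $\gamma$, then Algorithm~\ref{algo:reduction} solves
Problem~\ref{pbm:decode} with tolerance $\eps$.
\end{prop}
\begin{proof}
Let $n'=n-|E|$. We have $k\le\sqrt{kn'}$ because $n'\ge k$. By~(b),
$|\Sigma|\le n'+\gamma n$, and therefore
$\sqrt{k|\Sigma|}\le\sqrt{kn'}+\gamma n$. A polynomial $P$ satisfying~(i)
and~(ii) has agreement at least $k+\gamma n$, so~(a) gives
\[
|\Agr(P)\cap\Sigma|\ge\sqrt{kn'}+2\gamma n\ge\sqrt{k|\Sigma|}+\gamma n.
\]
Hence $P$ is in the list.
\end{proof}

Together with Lemma~\ref{lem:gs}, this shows that Theorem~\ref{thm:decode}
follows from Theorem~\ref{thm:locate}.

\section{Solving Problem~\ref{pbm:locate} through simultaneous polynomial approximations}
\label{sec:solution}

The algorithm proceeds in rounds. It maintains a set $\Sigma$ and a space $I$
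of differential equations, satisfied by every polynomial that would violate
condition~(a) for the final $\Sigma$. In each round it interpolates new
equations modulo $I$. A position that would impose too many linear conditions
is left out of the interpolation and put in $\Sigma$. When $I$ contains the
equation $1=0$, no polynomial violates~(a). Condition~(b) will hold because,
at a given position, only a bounded number of symbols impose too many
conditions, and stability prevents these from adapting to the noise.

We use the following constants, which depend only on $\eps$:
\begin{equation}
\label{eq:constants}
t=\lceil7/\eps\rceil,\qquad u=\lceil t\exp(t^3+2)\rceil,\qquad W=(t^3+9)u^2.
\end{equation}
We also let $N$ be the total number of partitions of the integers
$0,1,\ldots,W$, and we set $\delta=1/(tN)$.

\subsection{Stable solutions of simultaneous approximations}
\label{subsec:stable}

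The approximation problem of~\cite{CJNSV15} asks for one small solution of a
system of congruences. We need the span of all small solutions, and we rely
on the following later result of Neiger, stated for bounded dimensions. For
$\sigma\in\mathbb{Z}^\nu$ and $Q\in\K[X]^\nu$, let
$\deg_\sigma(Q)=\max_j(\deg(Q_j)+\sigma_j)$. We write $\deg_X(Q)$ when
$\sigma=0$.

\begin{prop}[\cite{Nei16}]
\label{prop:basis}
Consider $\OO(1)$ congruences $\sum_{j=1}^{\nu}F_{l,j}Q_j=0\bmod G_l$, where
$\nu=\OO(1)$ and the $F_{l,j}$ and the nonzero $G_l$ have degree $\OO(n)$.
Given $\sigma$, one can compute deterministically, using $\softO{n}$
operations in $\K$, a basis $B_1,\ldots,B_\nu$ of the $\K[X]$-module of
solutions such that
$\deg_\sigma(\sum_ja_jB_j)=\max_j(\deg(a_j)+\deg_\sigma(B_j))$ for all
$a_1,\ldots,a_\nu\in\K[X]$.
\end{prop}

Let $1\le\nu\le N$, $1\le m\le W$, and $\cF=\K[X]^\nu$. We call a family
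$(\cS_1,\ldots,\cS_n)$ of submodules of $\cF$ \emph{admissible} if
\[
(X-x_i)^m\cF\subseteq\cS_i\quad\text{and}\quad\dim_\K(\cF/\cS_i)\le m\nu/t
\qquad\text{for all } i.
\]
For such a family, let $\cS=\bigcap_i\cS_i$. For $0\le g\le N$, let $J_g$ be
the $\K(X)$-span of the $Q\in\cS$ such that
\[ \deg_X(Q)\le D_g:=\Big(1+\frac gN\Big)\frac{mn}{t}. \]

\begin{lem}
\label{lem:stable}
For an admissible family, $J_0\ne0$ and $J_g=J_{g+1}$ for some $g<N$. Call
the least such $g$ the \emph{gap index}, and $J_g$ the \emph{stable span}.
If two admissible families differ in at most $\delta n$ positions and have
the same gap index, then they have the same stable span.
\end{lem}
\begin{proof}
The codimension of $\cS$ in $\cF$ is at most $\nu mn/t$, whereas the vectors
of degree at most $D_0$ form a space of dimension
$\nu(\lfloor mn/t\rfloor+1)$. Hence $J_0\neq0$. The $N+1$ nested spaces
$J_0,\ldots,J_N$ have dimensions in $\{1,\ldots,N\}$, so two consecutive ones
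are equal.

Let a second family, with associated objects $\cS'$ and $J'_g$, differ from
the first only on a set $B$ with $|B|\le\delta n$. Multiplication by
$\prod_{i\in B}(X-x_i)^m$ maps $\cS$ into $\cS'$, and raises degrees by at
most $m\delta n=D_{g+1}-D_g$. If $g$ is the common gap index, we obtain
$J_g\subseteq J'_{g+1}=J'_g$. The other inclusion follows by symmetry.
\end{proof}

\begin{lem}
\label{lem:stable_cost}
Given $\K$-bases of the spaces $\cS_i/(X-x_i)^m\cF$, one can compute a basis
of the stable span, made of polynomial vectors of degree $\OO(n)$, using
$\softO{n}$ operations in $\K$.
\end{lem}
\begin{proof}
The module $\cF/\cS_i$ is a direct sum of at most $\nu$ cyclic modules
annihilated by $(X-x_i)^m$, so it embeds in $(\K[X]/(X-x_i)^m)^\nu$. A Smith
form computation of bounded size thus gives a $\nu\times\nu$ matrix $F_i$
such that $\cS_i=\{Q\mid F_iQ=0\bmod(X-x_i)^m\}$. By fast Chinese
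remaindering~\cite[Ch.~10]{GG13}, we combine these into a matrix $F$ such that
\[ \cS=\Big\{Q\in\cF\;\Big|\;FQ=0\bmod\prod_{i=1}^n(X-x_i)^m\Big\}. \]
We apply Proposition~\ref{prop:basis} with $\sigma=0$. Each $J_g$ is spanned
by the basis vectors of degree at most $D_g$, so the gap index and the stable
span can be read off.
\end{proof}

\subsection{Two local conditions modulo known equations}
\label{subsec:local}

Let $\cA=\K(X)[Y_0,Y_1,\ldots]$. The variable $Y_j$ stands for the Hasse
derivative $P^{[j]}$, defined by $P(X+U)=\sum_jP^{[j]}(X)U^j$. For $Q\in\cA$
and $P\in\K[X]$ we write
\[ Q\at{P}=Q(P^{[0]},P^{[1]},\ldots)\in\K(X), \]
and we say that $Q$ \emph{vanishes at} $P$ if $Q\at{P}=0$.

We give $Y_j$ \emph{degree} $1$ and \emph{weight} $j+1$. For integers $w$ and
$d$, let $\cM(w,d)$ be the set of monomials in the $Y_j$ of weight at most
$w$ and degree at most $d$; it is empty if $w<0$ or $d<0$. Let $\cA(w,d)$ be
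its span over $\K(X)$ and $\Lambda(w,d)$ its span over $\K[X]$. We omit $d$
when the degree is unrestricted, and we set $\Lambda=\Lambda(W)$. Monomials
of weight $w$ correspond to partitions of $w$, so $\cA(W)$ has dimension $N$.

In this subsection we fix a $\K(X)$-subspace $I\subseteq\cA(W)$, which need
not come from an ideal, and we define
\[ h_I(w,d)=\dim_{\K(X)}\big((\cA(w,d)+I)/I\big). \]
We also fix an integer $m\in\{1,\ldots,W\}$ and a position $i$, and we write
$T=X-x_i$. If $\cG\subseteq\cA(w,d)$ is a finitely generated $\K[X]$-module,
then $\cG/(\cG\cap I)$ is torsion-free, hence free of rank at most
$h_I(w,d)$. Consequently
\begin{equation}
\label{eq:length}
\dim_\K\big(\cG/((\cG\cap I)+T^m\cG)\big)\le m\,h_I(w,d).
\end{equation}

For $z\in\K$, we now express the equality $P(x_i)=z$ in two ways. The first
says that $(P-z)/T$ is a polynomial. Define $Z_0,Z_1,\ldots\in\cA$ by
\begin{equation}
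\label{eq:Z}
Z_{-1}=z,\qquad Y_j=Z_{j-1}+TZ_j\quad(j\ge0).
\end{equation}
By induction, $T^{j+1}Z_j$ is a $\K[X]$-linear combination of
$1,Y_0,\ldots,Y_j$. We give $Z_j$ weight $j+1$ and set
\begin{equation}
\label{eq:N1}
\cN_1(z)=T^m\cdot\big(\text{$\K[X]$-span of the monomials in $Z_0,Z_1,\ldots$
of weight at most $W$}\big).
\end{equation}
The second way uses the backward Taylor relation of~\cite{BCPZZ26}:
\begin{equation}
\label{eq:N2}
\cN_2(z)=T^m\Lambda+(L-z)\Lambda(W-m),\qquad\text{where } L=\sum_{j<m}(-T)^jY_j.
\end{equation}
For both \emph{types} $\tau\in\{1,2\}$, the definitions give
\begin{equation}
\label{eq:sandwich}
T^m\Lambda\subseteq\cN_\tau(z)\subseteq T^{-W}\Lambda.
\end{equation}

\begin{lem}
\label{lem:vanish}
Let $P\in\K[X]$ be such that $P(x_i)=z$ and all elements of $I$ vanish at
$P$. Then $Q\at{P}\in T^m\K[X]$ for $\tau\in\{1,2\}$ and all
$Q\in I+\cN_\tau(z)$.
\end{lem}
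\begin{proof}
Write $P=z+TR$ with $R\in\K[X]$. The product rule gives
$P^{[j]}=R^{[j-1]}+TR^{[j]}$ for $j\ge1$. Comparing with~\eqref{eq:Z}, we
find $Z_j\at{P}=R^{[j]}\in\K[X]$ for all $j\ge0$, which settles type~1. For
type~2, Taylor's formula gives $z=P(X-T)=\sum_j(-T)^jP^{[j]}$, so $T^m$
divides $(L-z)\at{P}$.
\end{proof}

Let $\Gamma$ be a set of monomials of weight at most $W$, and let $\cF$ be
its $\K[X]$-span. We impose the local condition $Q\in I+\cN_\tau(z)$ on
$Q\in\cF$. The number of independent linear equations over $\K$ that this
represents is
\[ \cost_\tau(i,z)=\dim_\K\big(\cF/(\cF\cap(I+\cN_\tau(z)))\big). \]
For type~1 we have a bound valid for all $z$, provided the degrees in
$\Gamma$ exceed $m$.

\begin{lem}
\label{lem:cost1}
Let $w\le W$ and $s\ge0$. If $\Gamma\subseteq\cM(w,d)$ and all monomials in
$\Gamma$ have degree at least $m+s$, then $\cost_1(i,z)\le m\,h_I(w-s,d)$ for
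all $z\in\K$.
\end{lem}
\begin{proof}
Take a monomial in $\Gamma$ and expand it using~\eqref{eq:Z}. Each factor
$Y_j$ contributes either $TZ_j$, of the same weight, or $Z_{j-1}$, whose
weight is smaller by one (the constant $Z_{-1}$ has weight $0$). A term in
which the first choice is made at least $m$ times lies in $\cN_1(z)$. In any
other term, the second choice is made more than $s$ times.

Thus $\cF\subseteq\cG+\cN_1(z)$, where $\cG$ is the $\K[X]$-span of the
monomials in $Z_0,Z_1,\ldots$ of weight at most $w-s$ and degree at most $d$.
The image of $\cF$ in $\cA/(I+\cN_1(z))$ is therefore contained in that of
$\cG$. Since $\cG\subseteq\cA(w-s,d)$ and $T^m\cG\subseteq\cN_1(z)$, the
bound follows from~\eqref{eq:length}.
\end{proof}

For type~2 the multiplicity $m$ may be much larger than the degree, but a few
values of $z$ must be excluded.

\begin{lem}
\label{lem:cost2}
Let $\Gamma\subseteq\cM(w,d)$ with $w+um\le W$, and let $H=h_I(w+u+m,d+u)$.
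Then $\cost_2(i,z)\le mH/u$ for all but at most $mH$ values $z\in\K$.
\end{lem}
\begin{proof}
Let $\pi$ be the projection of $\Lambda$ onto
$\Lambda/((\Lambda\cap I)+T^m\Lambda)$. For $0\le j\le u$, set
\[ \cG_j=\cF+L\cF+\cdots+L^j\cF\subseteq\Lambda(w+jm)
\qquad\text{and}\qquad V_j=\pi(\cG_j). \]
None of these depends on $z$. The polynomial $L^j$ is a sum of terms
$\pm T^aY_{a_1}\cdots Y_{a_j}$ with $a=a_1+\cdots+a_j$, and such a term has
weight $a+j$. The terms with $a\ge m$ contribute nothing to $V_j$. Hence
$V_u\subseteq\pi(\Lambda(w+u+m,d+u)\cap\Lambda)$, and~\eqref{eq:length} gives
$\dim_\K V_u\le mH$. As the $V_j$ are nested, there is a $j\in\{1,\ldots,u\}$
with
\[ \dim_\K V_j-\dim_\K V_{j-1}\le mH/u. \]

Choose $f_1,\ldots,f_v\in\cG_{j-1}$ whose images form a $\K$-basis of
$V_{j-1}$, and consider the vectors
\[ \pi((L-z)f_l)=\pi(Lf_l)-z\,\pi(f_l)\in V_j,\qquad 1\le l\le v. \]
After applying a fixed $\K$-linear projection of $V_j$ onto $V_{j-1}$, their
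matrix in this basis is $C-z\,\mathrm{Id}$, with $C$ independent of $z$. So
they are linearly independent unless $z$ is one of the at most $v\le mH$
eigenvalues of $C$.

The elements $(L-z)f_l$ lie in $\cN_2(z)$, because
$\cG_{j-1}\subseteq\Lambda(W-m)$, and $\ker(\pi)\subseteq I+\cN_2(z)$. If $z$
is not an eigenvalue of $C$, the image of $\cG_j$ in $\cA/(I+\cN_2(z))$ thus
has dimension at most $\dim_\K V_j-v\le mH/u$. This image contains that of
$\cF$.
\end{proof}

\subsection{Choosing between the two conditions}
\label{subsec:choice}

Lemma~\ref{lem:cost1} is useful where $h_I$ grows fast, and
Lemma~\ref{lem:cost2} where it grows slowly. We now show that one of the two
situations occurs, whatever the subspace $I$.

\begin{lem}
\label{lem:choice}
Let $I\subseteq\cA(W)$ be a subspace with $1\notin I$. There are a type
$\tau$, integers $d\ge0$ and $1\le m\le W$, and a nonempty set
$\Gamma\subseteq\cM(W,d)$, linearly independent modulo $I$ over $\K(X)$, such
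that one of the following holds:
\begin{itemize}
\item $\tau=1$, $d\le(1+4/t)m$, and $\cost_1(i,z)\le m|\Gamma|/t$ for all $i$
and all $z$;
\item $\tau=2$, $d\le m/t$, and for each $i$ we have
$\cost_2(i,z)\le m|\Gamma|/t$ for all but at most $WN$ values $z$.
\end{itemize}
\end{lem}
\begin{proof}
We first recall that there are at most $\exp(3\sqrt w)$ monomials of weight
at most $w$. This is clear for $w=0$. For $w\ge1$ and $\lambda=1/\sqrt w$,
their number is at most $\exp(\lambda w)\prod_{j\ge1}(1-\exp(-\lambda j))^{-1}$,
and the logarithm of the product is
$\sum_{l\ge1}1/(l(\exp(\lambda l)-1))\le2/\lambda$.

For integers $w,d\ge0$, let
\[ \varphi(w,d)=h_I(w,d)\exp(-(w+d)/u). \]
We have $\varphi(0,0)=1$ because $1\notin I$, and $\varphi(w,d)<1$ for
$w>9u^2$ by the previous bound. Moreover $h_I(w,d)=h_I(w,w)$ for $d\ge w$. So
$\varphi$ attains its maximum at a pair $(w,d)$ with $d\le w\le9u^2$. Let
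$h=h_I(w,d)\ge1$. By maximality,
\begin{equation}
\label{eq:max}
h_I(w+a,d+b)\le h\exp((a+b)/u)\qquad\text{for all } a,b\in\mathbb{Z}.
\end{equation}

\emph{Case $d\ge ut^2$.} Take $\tau=1$, $s=\lfloor d/t\rfloor\ge ut$, and
$m=d-2s$. Then $m\ge(1-2/t)d$, and $d\le(1+4/t)m$ since $t\ge4$. Let $\Gamma$
be a subset of $\cM(w,d)$ that forms a basis of $(\cA(w,d)+I)/(\cA(w,d-s)+I)$.
Its elements have degree greater than $d-s=m+s$. By~\eqref{eq:max}, both
$h_I(w,d-s)$ and $h_I(w-s,d)$ are at most $h\exp(-t)\le h/(2t)$. The first
bound gives $|\Gamma|\ge h/2$. The second, with Lemma~\ref{lem:cost1}, gives
$\cost_1(i,z)\le mh/(2t)\le m|\Gamma|/t$.

\emph{Case $d<ut^2$.} Take $\tau=2$ and $m=ut^3$, so that $d\le m/t$ and
$w+um\le W$. Let $\Gamma$ be a subset of $\cM(w,d)$ that forms a basis of
$(\cA(w,d)+I)/I$; thus $|\Gamma|=h$. By~\eqref{eq:max}
and~\eqref{eq:constants},
\[ H=h_I(w+u+m,d+u)\le h\exp(t^3+2)\le hu/t. \]
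Lemma~\ref{lem:cost2} gives $\cost_2(i,z)\le m|\Gamma|/t$ outside a set of at
most $mH$ values. Finally $H\le N$, because $w+u+m\le W$.
\end{proof}

We make the choices in this proof canonical: $(w,d)$ is the lexicographically
first maximizer, and $\Gamma$ is selected greedily in a fixed order of the
monomials. Then $(\tau,d,m,\Gamma)$ is a function of the subspace $I$ alone.

\subsection{A solution to Problem~\ref{pbm:locate}}
\label{subsec:algo}

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{algo} \textbf{Solving Problem~\ref{pbm:locate} via stable spans.}
\label{algo:locate}

\medskip\noindent
\emph{Input:} $n$, $k$, and the points $\{(x_i,y_i)\}_{1\le i\le n}$.

\noindent
\emph{Output:} a set $\Sigma\subseteq\{1,\ldots,n\}$.
\begin{enumerate}[{\bf 1.}]
\item Set $I=0$ and $\Sigma=\emptyset$.
\item If $1\in I$, return $\Sigma$.
\item Compute $(\tau,d,m,\Gamma)$ from $I$ as in Lemma~\ref{lem:choice}. Let
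$\cF\cong\K[X]^{|\Gamma|}$ be the $\K[X]$-span of $\Gamma$.
\item For $1\le i\le n$: if $\cost_\tau(i,y_i)\le m|\Gamma|/t$, set
$\cS_i=\cF\cap(I+\cN_\tau(y_i))$, where $\cN_\tau$ is taken at position $i$;
otherwise set $\cS_i=\cF$ and add $i$ to $\Sigma$.
\item Compute the stable span $J$ of $(\cS_1,\ldots,\cS_n)$, replace $I$ by
$I+J$, and go to Step~\textbf{2}.
\end{enumerate}
\end{algo}
\end{minipage}}
\end{center}

A \emph{round} is one execution of Steps~\textbf{3} to~\textbf{5}. The family
built in Step~\textbf{4} is admissible with $\nu=|\Gamma|$,
by~\eqref{eq:sandwich}. Theorem~\ref{thm:locate} is the conjunction of the
next three lemmas.

\begin{lem}
\label{lem:a}
Algorithm~\ref{algo:locate} stops after at most $N$ rounds, and its output
satisfies condition~\emph{(a)}.
\end{lem}
\begin{proof}
In each round $J\neq0$ by Lemma~\ref{lem:stable}, and $J\cap I=0$ because
$\Gamma$ is independent modulo $I$. So the dimension of $I\subseteq\cA(W)$
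increases, and there are at most $N$ rounds.

Let $\Sigma$ be the output. Suppose that some $P$ of degree less than $k$ has
$|\Agr(P)|\ge k+\eps n$ and $|\Agr(P)\setminus\Sigma|>\eps n$. We show by
induction on the rounds that all elements of $I$ vanish at $P$. This is a
contradiction, since $1\in I$ at the end.

Assume that the property holds at the start of a round. The space $J$ is
spanned by polynomials $Q\in\bigcap_i\cS_i$ with $\deg_X(Q)\le2mn/t$. For
such a $Q$, the polynomial $Q\at{P}$ has degree at most $2mn/t+dk$. By
Lemma~\ref{lem:vanish}, it is divisible by $(X-x_i)^m$ for each $i\in\Agr(P)$
that passes the test of Step~\textbf{4} in this round.

If $\tau=1$, all positions pass the test, and
\[ \deg(Q\at{P})\le m(k+6n/t)<m\,|\Agr(P)|. \]
If $\tau=2$, all positions outside the final set $\Sigma$ pass the test, and
\[ \deg(Q\at{P})\le3mn/t<m\,|\Agr(P)\setminus\Sigma|. \]
In both cases $Q\at{P}=0$, which completes the induction.
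\end{proof}

\begin{lem}
\label{lem:b}
Let $c_0=WN^{N+2}$ and $c=6c_0/\delta$. Under \hyp{1} and \hyp{2}, the output
of Algorithm~\ref{algo:locate} satisfies condition~\emph{(b)} with probability
at least $1-(c\eta)^{\lfloor\delta n\rfloor}$.
\end{lem}
\begin{proof}
Let $\beta=\lfloor\delta n\rfloor$; there is nothing to prove if $\beta=0$.
Fix a set $B\subseteq E$ of size $\beta$, fix all the symbols outside $B$,
and consider all the words obtained by filling in the positions of $B$.

Call \emph{trace} of a word the sequence of the gap indices met in its
successive rounds, padded with zeros to length $N$. There are at most $N^N$
traces. Two of our words with the same trace produce the same sequence of
spaces $I$. Indeed, suppose that they reach Step~\textbf{2} with the same
$I$. Then either both runs stop, or both use the same $(\tau,d,m,\Gamma)$.
Each $\cS_i$ is determined by $I$, $x_i$, and $y_i$, so the two families
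agree outside $B$. They have the same gap index, hence the same stable span
by Lemma~\ref{lem:stable}.

Thus at most $N^{N+1}$ spaces $I$ occur at the start of a round, over all our
words. By Lemma~\ref{lem:choice}, for each of these spaces and each position,
at most $WN$ symbols fail the test of Step~\textbf{4}. It follows that there
are sets $\Omega_i\subseteq\K$ of size at most $c_0$, depending only on $B$
and on the symbols outside $B$, such that
\[ B\subseteq\Sigma\quad\Longrightarrow\quad y_i\in\Omega_i\ \text{ for all } i\in B. \]

By \hyp{1} and \hyp{2}, the right-hand side has probability at most
$(c_0\eta)^\beta$ conditionally on the symbols outside $B$. Hence
$\Pr[B\subseteq\Sigma]\le(c_0\eta)^\beta$. Summing over $B$, and using
$\binom n\beta\le(3n/\beta)^\beta$ and $\beta\ge\delta n/2$, we get
\[
\Pr\big[\,|\Sigma\cap E|\ge\beta\,\big]\le\binom n\beta(c_0\eta)^\beta\le(c\eta)^\beta.
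\]
This proves the lemma, since $\beta\le\eps n$.
\end{proof}

\begin{lem}
\label{lem:time}
Algorithm~\ref{algo:locate} can be implemented deterministically with
$\softO{n}$ operations in~$\K$.
\end{lem}
\begin{proof}
It suffices to bound the cost of one round. We represent $I$ by a matrix $M$
with $N$ columns, whose rows are the basis vectors returned by
Lemma~\ref{lem:stable_cost} in the earlier rounds. It has full row rank and
entries of degree $\OO(n)$. Steps~\textbf{2} and~\textbf{3} need $\OO(1)$
rank computations on matrices of bounded size and degree $\OO(n)$, and each
takes $\softO{n}$ operations.

For Step~\textbf{4}, we first compute a $\K[X]$-basis of $I_0=I\cap\Lambda$.
With $\OO(1)$ extended gcds in degree $\OO(n)$~\cite[Ch.~11]{GG13}, we find a
unimodular matrix $U$ such that $MU=[\,M'\;\;0\,]$ with $M'$ square and
nonsingular. The first $\dim(I)$ rows of $U^{-1}$ form the required basis. We
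reduce it modulo all the $(X-x_i)^{W+m}$ with a remainder tree. All of this
takes $\softO{n}$ operations.

Now fix $i$ and let $T=X-x_i$. By the second inclusion
in~\eqref{eq:sandwich}, for $Q\in\cF$ we have
\[ Q\in I+\cN_\tau(y_i)\iff T^WQ\in I_0+T^W\cN_\tau(y_i). \]
The module on the right lies between $T^{W+m}\Lambda$ and $\Lambda$, and we
know $\OO(1)$ generators of it modulo $T^{W+m}\Lambda$. Linear algebra in
$\Lambda/T^{W+m}\Lambda$, which has bounded dimension over $\K$, thus yields
$\cost_\tau(i,y_i)$ and a basis of $\cS_i/T^m\cF$ in $\OO(1)$ operations.
Finally, Step~\textbf{5} is covered by Lemma~\ref{lem:stable_cost}.
\end{proof}

\section{Applications to decoding under mixed noise}
\label{sec:applications}

In each statement below, $c$ and $\delta$ are positive constants that depend
only on $\eps$.

\subsection{Unique decoding}

\begin{cor}
\label{cor:unique}
Assume \hyp{1} and \hyp{2}, over any field. Let $P$ have degree less than
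$k$, let $e_1=|E|$, and let $e_0$ be the number of positions $i\notin E$ with
$y_i\neq P(x_i)$. If
\[ 2e_0+e_1\le n-k-\eps n, \]
then a deterministic algorithm using $\softO{n}$ operations in $\K$ returns
$P$ with probability at least $1-(c\eta)^{\lfloor\delta n\rfloor}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:locate} with tolerance $\gamma=\eps/2$, and assume
that~(b) holds. We have $|\Agr(P)|\ge n-e_0-e_1\ge k+e_0+2\gamma n$. By~(a),
the set $\Sigma$ contains at least $k+e_0+\gamma n$ correct positions.
By~(b), it contains at most $e_0+\gamma n$ wrong ones. So there are at most
$(|\Sigma|-k)/2$ errors in $\Sigma$, and a classical decoder for the code
restricted to $\Sigma$ finds $P$ in $\softO{n}$ operations~\cite{Gao03}.
\end{proof}

\subsection{Interleaved and folded codes}

An $s$-interleaved Reed-Solomon code over $\F_q$ is a Reed-Solomon code over
$\F_{q^s}$ whose evaluation points lie in $\F_q$. For uniformly random
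columns, Theorem~\ref{thm:decode} and Corollary~\ref{cor:unique} apply to it
with $\eta=q^{-s}$. At the price of the term $\eps n$, this removes the
restriction $e_0+e_1\le\frac{s}{s+1}(n-k)$ of~\cite{BCDZ25} for every $s$.

An $s$-folded code with $n$ blocks and dimension $k$ is a Reed-Solomon code
of length $sn$, in which a uniformly random block consists of $s$ independent
uniform symbols. Corollary~\ref{cor:unique} thus corrects $e_0$ adversarial
and $e_1$ random blocks whenever $2e_0+e_1\le n-k/s-\eps n$. The folding
parameter need not grow as $\eps$ decreases.

\subsection{Bit-level noise in characteristic two}

Our bounds only require $\eta$ to be small, so they also cover noise that is
far from uniform. Let $\K=\F_{2^r}$, and write each symbol as $r$ bits in a
fixed basis.

\begin{cor}
\label{cor:bits}
Fix $\kappa>0$. Suppose that an adversary alters $e_0$ symbols of a codeword,
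after which each bit is flipped independently with probability $\kappa/r$. If
$k+2e_0\le(\exp(-\kappa)-\eps)n$, then the codeword can be recovered using
$\softO{n}$ operations in $\K$, with failure probability $\exp(-\Omega(n))$
as $n\to\infty$.
\end{cor}
\begin{proof}
Since $n\le2^r$, we have $r\to\infty$. Let $E$ be the set of symbols in which
some bit is flipped. As $(1-\kappa/r)^r\to\exp(-\kappa)$, Hoeffding's
inequality gives $|E|\le(1-\exp(-\kappa)+\eps/2)n$ except with probability
$\exp(-\Omega(n))$. Conditionally on $E$, the symbols in $E$ are independent.
For $r\ge2\kappa$, no nonzero error pattern is more likely than any of the
$r$ patterns of weight one, so \hyp{2} holds with $\eta=1/r$. We conclude by
Corollary~\ref{cor:unique} with tolerance $\eps/2$.
\end{proof}

\appendix
\makeatletter
\def\@seccntformat#1{Appendix\ \csname the#1\endcsname .\quad}
\makeatother

\section{On the decoding thresholds}
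\label{app:thresholds}

We first consider list-decoding. Let $p$ be a prime power and let $R$ be
$p^{-2}$ or $(1-1/p)^2$. By~\cite[Theorem~1.1]{AGG26}, for $n'=p^{4j}$ the
full-length Reed-Solomon code of rate $R$ over $\F_{n'}$ has a received word
with $(n')^{\Omega(\log n')}$ codewords of agreement $(\sqrt R-o(1))n'$. Move
to the quadratic extension of $\F_{n'}$, and append any number $e_1=\OO(n')$
of new evaluation points carrying random symbols. With $n=n'+e_1$ and $k=Rn'$,
there are $n^{\Omega(\log n)}$ polynomials of degree less than $k$ and
agreement at least $\sqrt{k(n-e_1)}-o(n)$, whatever the random symbols are.
So the threshold in Theorem~\ref{thm:decode} cannot be lowered to
$\sqrt{k(n-|E|)}-\eps n$ for all codes, even in polynomial time.

For unique decoding, suppose that $2e_0+e_1>n-k$. Take two codewords at
distance $n-k+1$, and split the positions where they differ into a set $E$ of
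size at most $e_1$ and two sets of size at most $e_0$. By altering one of the
two latter sets in each codeword, the adversary makes both words equal
outside $E$. With uniform symbols in $E$, the two received words have the
same distribution. Any decoder then fails with probability at least $1/2$ on
one of the two codewords.

\section{On assumption \texorpdfstring{\hyp{1}}{H1}}
\label{app:H1}

Suppose that the adversary may choose the symbols outside $E$ after seeing
those in $E$. Take $2\eps n<k\le n/2$ and $|E|=k$. The adversary can extend
the random symbols to a codeword, which then has agreement $n\ge k+\eps n$.
Condition~(a) forces $|\Sigma\cap E|\ge k-\eps n>\eps n$, so
Problem~\ref{pbm:locate} has no solution. We do not determine the best
decoding radius against such an adversary.

\begin{thebibliography}{99}
\small

\bibitem{Ale05}
M.~Alekhnovich.
Linear Diophantine equations over polynomials and soft decoding of
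Reed-Solomon codes.
\emph{IEEE Trans. Inf. Theory}, 51(7), 2005.

\bibitem{AGG26}
O.~Alrabiah, R.~Goyal, and V.~Guruswami.
Combinatorial limitations of list-decoding Reed-Solomon codes.
arXiv:2611.07607, 2026.

\bibitem{BKY03}
D.~Bleichenbacher, A.~Kiayias, and M.~Yung.
Decoding of interleaved Reed Solomon codes over noisy data.
In \emph{ICALP}, 2003.

\bibitem{BCDZ25}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang.
Unique decoding of Reed-Solomon and related codes for semi-adversarial errors.
arXiv:2504.10399, 2025.

\bibitem{BCPZZ26}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng.
Algorithmic list decoding of Reed-Solomon codes up to capacity.
arXiv:2609.08005, 2026.

\bibitem{CJNSV15}
M.~F.~I. Chowdhury, C.-P. Jeannerod, V.~Neiger, \'E.~Schost, and G.~Villard.
Faster algorithms for multivariate interpolation with multiplicities and
simultaneous polynomial approximations.
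\emph{IEEE Trans. Inf. Theory}, 61(5), 2015.

\bibitem{CS03}
D.~Coppersmith and M.~Sudan.
Reconstructing curves in three (and higher) dimensional space from noisy data.
In \emph{STOC}, 2003.

\bibitem{Dem11}
J.-P. Demailly.
Holomorphic Morse inequalities and the Green-Griffiths-Lang conjecture.
\emph{Pure Appl. Math. Q.}, 7(4), 2011.

\bibitem{FW94}
G.~Faltings and G.~W\"ustholz.
Diophantine approximations on projective spaces.
\emph{Invent. Math.}, 116, 1994.

\bibitem{Gao03}
S.~Gao.
A new algorithm for decoding Reed-Solomon codes.
In \emph{Communications, Information and Network Security}. Kluwer, 2003.

\bibitem{GG13}
J.~von~zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}.
Cambridge University Press, third edition, 2013.

\bibitem{GS99}
V.~Guruswami and M.~Sudan.
Improved decoding of Reed-Solomon and algebraic-geometry codes.
\emph{IEEE Trans. Inf. Theory}, 45(6), 1999.

\bibitem{HKS26}
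P.~Harsha, M.~Kumar, and R.~Saptharishi.
Reed-Solomon codes at capacity: algorithmic list-decoding and proximity gaps.
arXiv:2610.08610, 2026.

\bibitem{Jer26}
F.~G. Jeronimo.
Algorithmic list decoding at capacity and optimal proximity gaps for
Reed-Solomon codes.
arXiv:2609.05870, 2026.

\bibitem{Nei16}
V.~Neiger.
Fast computation of shifted Popov forms of polynomial matrices via systems of
modular polynomial equations.
In \emph{ISSAC}, 2016.

\bibitem{NRS17}
V.~Neiger, J.~Rosenkilde, and \'E.~Schost.
Fast computation of the roots of polynomials over the ring of power series.
In \emph{ISSAC}, 2017.

\bibitem{Ros18}
J.~Rosenkilde.
Power decoding Reed-Solomon codes up to the Johnson radius.
\emph{Adv. Math. Commun.}, 12(1), 2018.

\bibitem{Sud97}
M.~Sudan.
Decoding of Reed Solomon codes beyond the error-correction bound.
\emph{J. Complexity}, 13(1), 1997.

\end{thebibliography}

\end{document}
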